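\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\S{{\mathcal S}}
\newcommand\Al{\operatorname{Allow}}
\newcommand\Per{\operatorname{Per}}
\newcommand\one{\mathbf 1}
\newcommand\Z{\mathbb Z}

\title{Permutations and maps of constant slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation is realized by an interval map if it records the relative order of the first points of some orbit. Elizalde proved that $\pi$ is realized by the $\beta$-shift $x\mapsto\{\beta x\}$ exactly when $\beta$ exceeds an explicit algebraic number $B(\pi)$, and a similar theorem is known for negative slopes. We prove such a threshold theorem for every choice of signs on the branches, both with and without a free translation parameter. We then turn to Elizalde's questions on the distribution of $B$. Its values are $1$ and the Parry numbers, and for every real $\beta>1$ the number of permutations of length $n$ with $B(\pi)<\beta$ is $\beta^{n-1}(\gamma n+\gamma'+O(\theta^n))$, where $\theta<1$ and $\gamma$ is the integral of the square of the invariant density. Finally, we find the asymptotic number of permutations realized by any transitive piecewise monotone map of positive entropy.
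\end{abstract}

\section{Introduction}

The first $n$ points of an orbit of an interval map, when distinct, are ordered like some permutation of length $n$. The permutations that arise in this way are the allowed patterns of the map. Bandt, Keller and Pompe~\cite{BKP} showed that, for a piecewise monotone map, the exponential growth rate of the number of allowed patterns is given by the topological entropy. Finding which patterns are allowed, and how many there are, has been possible only for a few families.

Elizalde~\cite{E09} solved both problems for the shifts $x\mapsto\{Nx\}$; the binary case also appears in work of Makarov~\cite{Mak}. In~\cite{E11} Elizalde proved that, for real $\beta>1$, a permutation $\pi$ is allowed for $x\mapsto\{\beta x\}$ if and only if $\beta>B(\pi)$, and he computed the \emph{shift-complexity} $B(\pi)$. Charlier and Steiner~\cite{CS} and, independently, Elizalde and Moore~\cite{EM1} obtained the analogue for negative slopes. For signed shifts, whose branches have slopes $N$ and $-N$ with $N$ an integer, the allowed patterns were characterized by Archer~\cite{Arc} and by Elizalde and Moore~\cite{EM2}. The latter paper counts them when all slopes are negative, and gives bounds for the tent map.

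Our first result, Theorem~\ref{th:main}, extends the main theorem of~\cite{E11} to real slopes $\pm\beta$ with an arbitrary sign on each branch. It covers all the families just mentioned. It also determines the slopes for which $\pi$ is realized when $\beta x$ may be replaced by $\beta x+\alpha$. In each case there is a sharp threshold, given by the spectral radius of a nonnegative integer matrix.

The paper~\cite{E11} ends by asking which numbers occur as $B(\pi)$, what their accumulation points are, and how many permutations of length $n$ satisfy $B(\pi)<\beta$. We show that the values are $1$ and the Parry numbers, so that they accumulate everywhere in $[1,\infty)$. We answer the third question up to an exponentially small relative error:
$$|\{\pi\in\S_n:B(\pi)<\beta\}|=\beta^{n-1}\Big(n\int_0^1h^2+\gamma'+O(\theta^n)\Big)$$
for every real $\beta>1$, where $h$ is the invariant density and $\theta<1$. A similar expansion holds for every map $x\mapsto\{\pm\beta x+\alpha\}$.

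The order of growth $n\beta^n$ is not special to these maps. Theorem~\ref{th:trans} shows that every transitive piecewise monotone map of entropy $\log\beta>0$ has $(C_n+o(1))\,n\beta^{n-1}$ allowed patterns of length $n$. Here $C_n$ is an explicit positive periodic sequence, which is constant if the map is mixing. For transitive maps this sharpens the growth rate in~\cite{BKP} to an asymptotic formula. For the tent map it gives $n2^{n-2}$.

Section~\ref{sec:back} contains the definitions, and Section~\ref{sec:words} describes the patterns that share an itinerary. The thresholds are computed in Section~\ref{sec:thr}, and the values of $B$ are found in Section~\ref{sec:values}. Sections~\ref{sec:count} and~\ref{sec:trans} prove the counting theorems, and Section~\ref{sec:ex} gives examples.

\section{Background and notation}\label{sec:back}

We write $\S_n$ for the set of permutations of $\{1,\dots,n\}$, always with $n\ge2$. The fractional part of $x$ is $\{x\}$, the spectral radius of a matrix $A$ is $\rho(A)$, and $|V|$ is the cardinality or the Lebesgue measure of $V$, according to context.

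\subsection{Allowed patterns and itineraries}

A map $f$ of the unit interval is \emph{piecewise monotone} if finitely many \emph{partition points}, including $0$ and $1$, cut the interval into open \emph{branches} on which $f$ is continuous and strictly monotone. The orbit of $x$ is written $x_i=f^{i-1}(x)$. If $x_1,\dots,x_n$ are distinct and ordered like $\pi(1),\dots,\pi(n)$, we say that the orbit has \emph{pattern} $\pi$ and that $f$ \emph{realizes} $\pi$. The set of such $\pi\in\S_n$ is $\Al_n(f)$.

We leave $f$ undefined at the partition points, so all orbits lie in $(0,1)$. For the maps $\{\pm\beta x+\alpha\}$ on $[0,1)$ this loses no patterns: among distinct points at most one equals $0$, and it can be moved slightly to the right. The convention does not affect Theorem~\ref{th:trans} either, as explained there.

Label the branches from left to right by consecutive integers. The \emph{itinerary} of $x_1,\dots,x_n$ is the word $w=w_1\dots w_{n-1}$, where $w_i$ is the label of the branch containing $x_i$. Words that occur as itineraries are \emph{admissible}. The entropy of $f$ is $\lim\frac1m\log W_m$, where $W_m$ is the number of admissible words of length $m$.

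A word $w$ of length $n-1$ is \emph{compatible} with $\pi$ if, whenever $i,j<n$ and $\pi(i)<\pi(j)$, one of the following holds:
\begin{itemize}
\item $w_i<w_j$;
\item $w_i=w_j$ labels an increasing branch and $\pi(i+1)<\pi(j+1)$;
\item $w_i=w_j$ labels a decreasing branch and $\pi(i+1)>\pi(j+1)$.
\end{itemize}
The itinerary of an orbit is always compatible with its pattern.

\subsection{Signed $\beta$-shifts}

A \emph{signature} is a sequence $\sigma\in\{+,-\}^{\Z}$. For $\beta>1$ and $\alpha\in\mathbb R$, define
$$T_{\sigma,\beta,\alpha}(x)=\begin{cases}\{\beta x+\alpha\}&\text{if }\sigma_a=+,\\ 1-\{\beta x+\alpha\}&\text{if }\sigma_a=-,\end{cases}\qquad\text{where }a=\lfloor\beta x+\alpha\rfloor .$$
The branch containing $x$ gets the label $a$. The two constant signatures give the maps $\{\pm\beta x+\alpha\}$. For $\alpha=0$ we get G\'ora's generalized $\beta$-maps~\cite{Gora}, which are the signed shifts when $\beta$ is an integer. Let
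\begin{align*}
B_\sigma(\pi)&=\inf\{\beta>1:\ T_{\sigma,\beta,0}\text{ realizes }\pi\},\\
B^*_\sigma(\pi)&=\inf\{\beta>1:\ T_{\sigma,\beta,\alpha}\text{ realizes $\pi$ for some }\alpha\}.
\end{align*}
We omit $\sigma$ when all the signs are $+$.

Given $\pi\in\S_n$, list $1,\dots,n-1$ as $i_1,\dots,i_{n-1}$ so that $\pi(i_1)<\dots<\pi(i_{n-1})$. Define $\zeta(\pi)=z_1\dots z_{n-1}$ as follows. The letter $z_{i_1}$ is $1$ if $\pi$ ends in $21$, and $0$ otherwise. The difference $z_{i_{a+1}}-z_{i_a}$ is $1$ if $\pi(i_a+1)>\pi(i_{a+1}+1)$, and $0$ otherwise. For $k<n$, put $z^{(k)}=z_1\dots z_{k-1}(z_k\dots z_{n-1})^\infty$.

\begin{proposition}[\cite{E09}; see {\cite[Section 5]{E11}}]\label{prop:zeta}
For some integer $N\ge2$, the map $\{Nx\}$ realizes $\pi$ with itinerary $\zeta(\pi)$.
\end{proposition}

For comparison, we restate the main theorem of~\cite{E11}.

\begin{theorem}[\cite{E11}]\label{th:E}
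The map $\{\beta x\}$ realizes $\pi$ if and only if $\beta>B(\pi)$. If $\pi(\ell)=n$ and $\pi(k)=\pi(n)-1$, then $B(\pi)$ is the solution $\beta\ge1$ of $\sum_{j\ge0}z^{(k)}_{\ell+j}\beta^{-j-1}=1$. If $\pi(n)=1$, the same holds with $\zeta(\pi)0^\infty$ in place of $z^{(k)}$.
\end{theorem}

\section{The patterns with a given itinerary}\label{sec:words}

In this section $f$ has \emph{constant slope} $\beta>1$, that is, it is affine with slope $\pm\beta$ on each branch. Let $\phi_a:\mathbb R\to\mathbb R$ be the affine map inverting $f$ on branch $a$. For a word $w$ of length $n-1$ and $y\in\mathbb R$, set
$$x_n(y)=y,\qquad x_i(y)=\phi_{w_i}(x_{i+1}(y))\quad(1\le i<n).$$
The points with itinerary $w$ form an open interval $[w]$, the \emph{cylinder} of $w$. Its image $J_w=f^{n-1}([w])$ is the set of $y$ such that $x_i(y)$ lies in branch $w_i$ for all $i<n$. For $i<n$, let $p_i$ be the fixed point of the contraction $y\mapsto x_i(y)$. Then $x_i(y)<y$ if and only if $p_i<y$.

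Symbolic versions of the next lemma, for signed and negative shifts, appear in~\cite{EM2,CS}.

\begin{lemma}\label{lem:cells}
Let $w$ be admissible.
\begin{enumerate}
\item[(i)] The patterns realized with itinerary $w$ correspond bijectively, through the position of $x_n$, to the components of $J_w\setminus\{p_1,\dots,p_{n-1}\}$. In particular, there are at most $n$ of them.
\item[(ii)] Suppose that $w$ is compatible with $\pi$ and that $\pi(k)+1=\pi(n)=\pi(r)-1$. A point $y\in J_w$ gives the pattern $\pi$ if and only if $p_k<y<p_r$. Moreover, if $p_k\in J_w$ then $p_k\le p_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If two points of the orbit coincide, then $x_n$ equals an earlier point. So the pattern is defined exactly when $y$ differs from all $p_i$. For $i,j<n$, the order of $x_i,x_j$ is determined by $w_i,w_j$ and the order of $x_{i+1},x_{j+1}$. Hence the pattern determines, and is determined by, the set $\{i:x_i<x_n\}=\{i:p_i<y\}$.

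(ii) The inequalities are clearly necessary. Call $(i,j)$ an \emph{inversion} if $\pi(i)<\pi(j)$ and $x_i(y)>x_j(y)$. We claim that there are no inversions if $y\in J_w$ and either $p_k<y<p_r$ or $y=p_k$.

Otherwise, choose one maximizing $x_i-x_j$. We may assume that $i,j<n$. Indeed, in the first case $x_k<x_n<x_r$, so $i=n$ can be replaced by $r$ and $j=n$ by $k$; in the second case $x_n=x_k$, so $n$ can be replaced by $k$. Compatibility gives $w_i\le w_j$, and $x_i>x_j$ forces $w_i=w_j$. Then $i+1$ and $j+1$, in some order, form an inversion with difference $\beta(x_i-x_j)$, a contradiction.

For $y=p_k$ the claim gives $x_n\le x_r$, that is, $p_k\le p_r$. For $p_k<y<p_r$ there are no ties either: the functions $x_i(y)$ have distinct slopes, so a tie would produce an inversion at a nearby point.
\end{proof}

Let $I_n(f)$ be the number of pairs $(\pi,w)$ such that $\pi\in\S_n$ is realized with itinerary $w$. Let $\Per_p$ be the set of points of least period $p$.

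\begin{corollary}\label{cor:exact}
We have
\begin{equation}\label{eq:exact}
I_n(f)=W_{n-1}+\sum_{p=1}^{n-1}\ \sum_{y\in\Per_p}|f^{-(n-1-p)}(y)|.
\end{equation}
If $f(x)=\{\beta x\}$ with $1<\beta\le2$, this number equals $|\Al_n(f)|$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cells}(i), $I_n(f)-W_{n-1}$ counts the points $x$ for which $x_n$ equals an earlier point of the orbit. Classifying them by the least $p$ with $x_{n-p}=x_n$ gives~\eqref{eq:exact}. For the last assertion, note that $w_i=1$ if and only if $\pi(i)>\pi(i+1)$, so $\pi$ determines $w$.
\end{proof}

\section{Computation of $B_\sigma(\pi)$ and $B^*_\sigma(\pi)$}\label{sec:thr}

Fix a signature $\sigma$ and $\pi\in\S_n$, and let $c=\pi(n)$. We treat two problems together. In the \emph{anchored} problem we require $\alpha=0$ and set $K=\{0,\dots,n-2\}$. In the \emph{floating} problem $\alpha$ may be chosen freely and $K=\{1,\dots,n-2\}$.

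The points $x_1,\dots,x_{n-1}$ of an orbit with pattern $\pi$ cut $(0,1)$ into $n$ \emph{cells}, numbered $0,\dots,n-1$ from left to right. The point $x_n$ divides cell $c-1$ in some ratio $t:1-t$. We take the lengths of the cells as unknowns. This leads to a variant of the transition matrices used for periodic orbits in combinatorial dynamics~\cite{ALM}.

Let $e_0,\dots,e_{n-1}$ be the standard basis of $\mathbb R^n$, and let $\one$ be its sum. For $0\le t\le1$ and a word $w\in\Z^{n-1}$ compatible with $\pi$, put
$$X_{i_a}=e_0+\dots+e_{a-1}\quad(1\le a<n),\qquad X_n=e_0+\dots+e_{c-2}+te_{c-1},$$
$$Y_i=\begin{cases}w_i\one+X_{i+1}&\text{if }\sigma_{w_i}=+,\\(w_i+1)\one-X_{i+1}&\text{if }\sigma_{w_i}=-\end{cases}\qquad(1\le i<n).$$
Let $M(t)$ be the matrix with rows indexed by $K$, whose row $a$ is $Y_{i_{a+1}}-Y_{i_a}$ if $a\ge1$ and $Y_{i_1}$ if $a=0$. In the anchored problem we consider only words with nonnegative letters.

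We have $w_i\one\le Y_i\le(w_i+1)\one$, and $X_i\le X_j$ when $\pi(i)<\pi(j)$. By compatibility, $M(t)$ is therefore nonnegative. Only its column $c-1$ depends on $t$, and it does so affinely. In particular, the positions of the positive entries are the same for all $0<t<1$. Let $A(t)$ be the square submatrix formed by the columns in $K$.

\begin{definition}
The compatible word $w$ is \emph{valid} if from every $a\in K$ there is a path to an index outside $K$ along positive entries of $M(1/2)$. We set
$$\lambda(w)=\min\{\rho(A(0)),\rho(A(1))\},$$
with $\lambda(w)=0$ if $K$ is empty.
\end{definition}

\begin{theorem}\label{th:main}
Let $\sigma$ be any signature and let $\beta>1$. In either problem, $\pi$ is realized with slope $\beta$ and itinerary $w$ if and only if $w$ is valid and $\beta>\lambda(w)$. Consequently,
\begin{align*}
T_{\sigma,\beta,0}\text{ realizes }\pi&\iff\beta>B_\sigma(\pi),\\
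T_{\sigma,\beta,\alpha}\text{ realizes $\pi$ for some }\alpha&\iff\beta>B^*_\sigma(\pi),
\end{align*}
and each threshold equals $\max\{1,\min_w\lambda(w)\}$, where $w$ ranges over the valid words of the corresponding problem.
\end{theorem}

\begin{proof}
The formula $x_i=X_i\cdot G$ is a bijection between sequences in $(0,1)$ ordered like $\pi$ and pairs $(G,t)$, where $G$ is a positive vector with sum $1$ and $0<t<1$. Such a sequence is an orbit of $T_{\sigma,\beta,\alpha}$ with itinerary $w$ if and only if $\beta x_i+\alpha=Y_i\cdot G$ for all $i<n$. Taking consecutive differences, this holds for $\alpha=0$ (respectively, for some $\alpha$) if and only if
\begin{equation}\label{eq:gaps}
\beta G_K=M(t)G=A(t)G_K+b,
\end{equation}
where $G_K=(G_a)_{a\in K}$ and $b$ is the contribution of the columns outside $K$.

Suppose that $w$ is valid and $\beta>\lambda(w)$. By continuity, $\beta>\rho(A(t))$ for some $0<t<1$. Set $G_a=1$ for $a\notin K$, and $G_K=\sum_{j\ge0}\beta^{-j-1}A(t)^jb$. This solves~\eqref{eq:gaps}, and it is positive by validity. After normalizing $G$ we obtain the required orbit.

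Conversely, suppose that such an orbit exists. Then $w$ is compatible with $\pi$. By construction, $M(t)_{aa'}G_{a'}$ is the length, counted with multiplicity, of the part of cell $a'$ covered by the image of cell $a$. Hence the closed cells reachable from a given $a\in K$, if they all lie in $K$, form a forward invariant set.

Now any interval expands until it contains a partition point, and its next image contains an interval $(0,\epsilon)$ or $(1-\epsilon,1)$. If $\alpha=0$, some image of $(0,\epsilon)$ contains an interval $(1-\epsilon',1)$: this happens at once if $\sigma_0=-$, and after the first branch has been covered if $\sigma_0=+$. In both problems the invariant set would overlap a cell outside $K$. So $w$ is valid.

Iterating~\eqref{eq:gaps} gives
$$G_K=\beta^{-n}A(t)^nG_K+\sum_{j<n}\beta^{-j-1}A(t)^jb.$$
The last sum is positive by validity. Thus $A(t)^nG_K<\beta^nG_K$ in every coordinate, and $\rho(A(t))<\beta$. The positive row vector $v=(1,\dots,1)(\beta I-A(t))^{-1}$ satisfies $vA(t)<\beta v$. At most one of these inequalities involves $t$, and it is affine in $t$. So they all remain true at $t=0$ or at $t=1$, which proves $\lambda(w)<\beta$.

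It remains to see that the minimum exists. The word $w_i=2\pi(i)$ is valid, since its matrix is positive. An itinerary for slope $\beta$ has letters differing by less than $\beta+1$, and lying in $[0,\beta)$ if $\alpha=0$. By the first part, the valid words with $\lambda(w)$ below a given bound therefore produce only finitely many matrices.
\end{proof}

When all the signs are positive, one word suffices, and the floating threshold satisfies an equation similar to the one in Theorem~\ref{th:E}.

\begin{corollary}\label{cor:plus}
If all the signs are $+$, the minimum is attained at $\zeta(\pi)$ in both problems. Let $\pi(\ell)=n$ and $\pi(m)=1$. For each $k$ with $|\pi(k)-\pi(n)|=1$, let $\beta_k$ be the largest solution $\beta>1$ of
\begin{equation}\label{eq:float}
\sum_{j\ge0}\frac{z^{(k)}_{\ell+j}-z^{(k)}_{m+j}}{\beta^{j+1}}=1,
\end{equation}
or $\beta_k=1$ if there is none. Then $B^*(\pi)=\min_k\beta_k$.
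\end{corollary}

\begin{proof}
The word $\zeta(\pi)$ is valid by Proposition~\ref{prop:zeta} and Theorem~\ref{th:main}. Any valid $w$ satisfies $w_{i_{a+1}}-w_{i_a}\ge z_{i_{a+1}}-z_{i_a}$. In the anchored problem also $w_{i_1}\ge z_{i_1}$, because $x_n<x_{n-1}$ requires $w_{n-1}\ge1$. So the matrices of $w$ dominate those of $\zeta(\pi)$, which proves the first assertion.

In the floating problem, take $t\in\{0,1\}$ and a real vector $G$ supported on $K$. Put $x_i=X_i\cdot G$ and $\Delta=\one\cdot G=x_\ell-x_m$. Then $x_n=x_k$, where $\pi(k)=c-1$ if $t=0$ and $\pi(k)=c+1$ if $t=1$; if $c\in\{1,n\}$, both values of $t$ give the only possible $k$. The equation $A(t)G_K=\beta G_K$ says that $\beta x_i-x_{i+1}-z_i\Delta$ does not depend on $i$. For $\beta>1$ this means that
$$x_i=\text{const}+\Delta\sum_{j\ge0}z^{(k)}_{i+j}\beta^{-j-1}.$$
A nonzero solution $G$ exists exactly when~\eqref{eq:float} holds. Since $\rho(A(t))$ is the largest real eigenvalue of $A(t)$, the formula follows.
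\end{proof}

One cannot replace $\alpha=0$ in Theorem~\ref{th:main} by another fixed value.

\begin{proposition}
For every $0<\alpha<1$ there are $1<\beta<\beta'$ and a permutation that is realized by $\{\beta x+\alpha\}$ but not by $\{\beta'x+\alpha\}$.
\end{proposition}

\begin{proof}
For $1<\beta\le2-\alpha$ the letters are $0$ and $1$, and $w_i=1$ exactly when $x_{i+1}<x_i$. So the number of descents of the pattern is
$$\sum_{i<n}w_i=(n-1)\alpha+(\beta-1)\sum_{i<n}x_i+x_1-x_n.$$
Also $x_i+x_{i+1}\ge\min\{\alpha,(1-\alpha)/2\}$. Hence there is $\eta>0$ such that all long patterns for the slope $\beta'=2-\alpha$ have at least $(\alpha+\eta)n$ descents. For $\beta$ close to $1$, all long patterns have fewer.
\end{proof}

\section{The values of the shift-complexity}\label{sec:values}

A number $\beta>1$ is a \emph{Parry number} if the orbit of $1$ under $x\mapsto\{\beta x\}$ is finite. Parry numbers are dense in $(1,\infty)$~\cite{P60}. Charlier and Steiner~\cite{CS} proved the analogue of the next theorem for negative slopes, and noted that the positive case was open.

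\begin{theorem}\label{th:values}
The values of $B$ are exactly $1$ and the Parry numbers. In particular, their set of accumulation points is $[1,\infty)$.
\end{theorem}

\begin{proof}
We use the anchored matrices of $\zeta(\pi)$. Clearly $B(12)=1$. Suppose that $\beta=B(\pi)>1$, so $\beta=\rho(A(t))$ with $t\in\{0,1\}$. Take a nonnegative eigenvector $G_K$ with sum $1$, and set $G_{n-1}=0$. The numbers $x_i=X_i\cdot G\in[0,1]$ satisfy $\beta x_i=z_i+x_{i+1}$, and $x_n\in\{0,x_1,\dots,x_{n-1}\}$. This finite set is therefore invariant under $\{\beta x\}$. It contains $x_{i_{n-1}}=1$, so $\beta$ is a Parry number.

Conversely, let $\beta$ be a Parry number, and let $S(x)=\beta x-\lceil\beta x\rceil+1$ on $(0,1]$. The $S$-orbit of $1$ is finite. Every interval has an image containing some $(0,\epsilon)$, and hence a later image equal to $(0,1]$. By taking preimages of $1$, we can therefore find a finite $S$-orbit that contains $1$ and meets every open subinterval of $(0,1)$ of length $1/\beta$. Let $x_1,\dots,x_{n-1}$ be its distinct points, and let $x_n=S(x_{n-1})=x_k$. Define $\pi\in\S_n$ by the order of these points, breaking the tie so that $\pi(n)=\pi(k)+1$.

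The digit $\beta x_i-x_{i+1}$ of the smallest point is $0$. Neighboring points $x_i<x_j$ satisfy $0<\beta(x_j-x_i)<1$. So their images are distinct, and their digits differ by $1$ if $x_{i+1}>x_{j+1}$ and by $0$ otherwise. Thus the digits form the word $\zeta(\pi)$. The lengths of the cells $0,\dots,n-2$ now give a positive eigenvector of $A(0)$ with eigenvalue $\beta$, so $B(\pi)\le\beta$.

If $B(\pi)<\beta$, then by Corollary~\ref{cor:plus} some orbit $x'$ of $\{\beta x\}$ has pattern $\pi$ and itinerary $\zeta(\pi)$. It satisfies $x'_i-x_i=\beta^{i-n}(x'_n-x_n)$. Since $x'_n>x'_k$ and $x_n=x_k$, all these differences are positive. This is impossible, because one of the $x_i$ equals $1$.
\end{proof}

\section{The number of allowed patterns of $\{\pm\beta x+\alpha\}$}\label{sec:count}

Let $f$ have constant slope $\beta>1$. Its transfer operator $Lv(y)=\beta^{-1}\sum_{f(x)=y}v(x)$ satisfies $\int v\cdot(u\circ f)=\int Lv\cdot u$. Let $\|v\|$ be the essential supremum of $|v|$ plus the variation of $v$. We use the following standard facts.

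\begin{theorem}[\cite{HK}; see {\cite[Chapters 7 and 8]{BG}}]\label{th:spec}
The map $f$ has at least one ergodic absolutely continuous invariant probability measure. The density of such a measure has bounded variation, its support is a finite union of intervals, and it is bounded away from zero there.

Suppose that there is only one such measure, $d\mu=h\,dx$. Then there are $q\ge1$, $\theta<1$, a partition of $(0,1)$ into sets $Z_j$ $(j\in\Z/q\Z)$, and probability densities $h_j$ of bounded variation, vanishing outside $Z_j$, such that $Lh_j=h_{j+1}$, $h=\frac1q\sum_jh_j$, and
\begin{equation}\label{eq:spec}
\Big\|L^mv-\sum_jh_{j+m}\int_{Z_j}v\Big\|=O(\theta^m\|v\|).
\end{equation}
\end{theorem}

We may assume that $\beta\theta>1$. In this situation, define
\begin{equation}\label{eq:gamma}
\gamma_n=\frac1q\sum_j|Z_j|\int h_{j+n-1}^2 .
\end{equation}
This sequence is positive and $q$-periodic, and it equals $\int h^2$ if $q=1$. Summing over admissible words $u$ of length $m$, we get from~\eqref{eq:spec} that
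\begin{equation}\label{eq:um}
\Gamma_m:=\beta^{-m}\sum_u\mu(J_u)=\int L^m1\,d\mu=\gamma_{m+1}+O(\theta^m).
\end{equation}

\begin{theorem}\label{th:count}
Let $f(x)=\{\pm\beta x+\alpha\}$, with $\beta>1$ and $\alpha$ arbitrary. Then $\mu$ is unique, and there are a $q$-periodic sequence $\gamma'_n$ and $\theta_1<1$ such that
$$|\Al_n(f)|=\beta^{n-1}\big(\gamma_nn+\gamma'_n+O(\theta_1^n)\big).$$
\end{theorem}

The proof first estimates the right-hand side of~\eqref{eq:exact}, and then shows that few patterns have more than one itinerary. The next three statements hold for every map of constant slope for which $\mu$ is unique.

It is convenient to use \emph{one-sided points} $x^+$ $(0\le x<1)$ and $x^-$ $(0<x\le1)$, that is, germs of intervals $(x,x+\epsilon)$ and $(x-\epsilon,x)$. The map $f$ acts on all of them, and functions of bounded variation can be evaluated at them. Let $E$ be the finite set of one-sided partition points. For an interval $V$ and a one-sided point $\xi$, equation~\eqref{eq:spec} gives
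\begin{equation}\label{eq:pre}
|f^{-m}(\xi)\cap V|=\beta^mL^m1_V(\xi)=O\big(\beta^m(|V|+\theta^m)\big).
\end{equation}
If $w$ has length $m$, each endpoint of $[w]$, seen from inside, lies in $f^{-i}(E)$ for some $0\le i<m$. In particular $W_m=O(\beta^m)$.

\begin{lemma}\label{lem:suffix}
For $j\le m$, all but $O(\beta^{m-j})$ admissible words $w$ of length $m$ satisfy $J_w=J_u$, where $u$ is the suffix of $w$ of length $j$. Consequently, a family of admissible words of length $m$ whose cylinders have total length $o(1)$ has $o(\beta^m)$ members.
\end{lemma}

\begin{proof}
By~\eqref{eq:pre}, only $O(\beta^{m-j})$ cylinders have an endpoint in $\bigcup_{i<m-j}f^{-i}(E)$. For the others, both endpoints of $f^{m-j}([w])\subseteq[u]$ reach $E$ in fewer than $j$ steps, so $f^{m-j}([w])=[u]$. These cylinders have length at least $\beta^{-m}\min_u|J_u|$. The second assertion follows by letting $m$ and then $j$ tend to infinity.
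\end{proof}

The link between periodic points and $L$ is classical~\cite{HK2}. We need an estimate that is uniform over intervals. Put $q_p=q$ if $q$ divides $p$, and $q_p=0$ otherwise.

\begin{lemma}\label{lem:per}
Uniformly over intervals $V$, we have $|\Per_p\cap V|=\beta^p\big(q_p\mu(V)+O(\theta^{p/2})\big)$.
\end{lemma}

\begin{proof}
Only $O(\beta^{p/2})$ fixed points of $f^p$ have smaller period, so we may count all fixed points. Cut $(0,1)$ into equal intervals $Q$ of length $\epsilon\asymp\theta^{p/2}$. A word $u$ of length $p$ whose cylinder meets $Q$ is \emph{exceptional} for $Q$ if $[u]\not\subseteq Q$, or if an endpoint of $J_u$ lies in $\overline Q$. If it is not exceptional, then either $J_u\supset\overline Q$ and $[u]$ contains exactly one fixed point of $f^p$, or $J_u$ misses $Q$ and $[u]$ contains none. So the number of fixed points in $Q$ differs from
$$\epsilon^{-1}\sum_u|Q\cap f^p([u]\cap Q)|=\beta^p\epsilon^{-1}\int_QL^p1_Q$$
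by at most the number of exceptional words.

There are $O(1/\epsilon)$ exceptional pairs $(u,Q)$ with $[u]\not\subseteq Q$. In any other exceptional pair, an endpoint of $[u]$ lies in $f^{-i}(e)\cap Q$, where $e\in E$, $i<p$, and $f^{p-i}(e)$ is located in $\overline Q$. Each choice of $e$ and $i$ leaves at most two choices of $Q$. By~\eqref{eq:pre}, the total number of exceptional pairs is
$$O\Big(1/\epsilon+\sum_{i<p}\beta^i(\epsilon+\theta^i)\Big)=O(\beta^p\theta^{p/2}).$$

Finally, by~\eqref{eq:spec},
$$\epsilon^{-1}\int_QL^p1_Q=\sum_j\int_{Q\cap Z_j}h_{j+p}+O\Big(\theta^p+\epsilon\sum_j\operatorname{var}_Qh_j\Big).$$
The main term is $q_p\mu(Q)$, and the errors add up to $O(\theta^{p/2})$ over all $Q$. Now approximate $V$ from inside and outside by unions of intervals $Q$.
\end{proof}

\begin{proposition}\label{prop:In}
For some $q$-periodic sequence $\gamma'_n$, we have $I_n(f)=\beta^{n-1}(\gamma_nn+\gamma'_n+O(\theta^{n/4}))$.
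\end{proposition}

\begin{proof}
Call a sequence indexed by $m$ \emph{tame} if it is a $q$-periodic sequence plus $O(\theta^m)$. The points of $f^{-m}(y)$ correspond to the points of $f^{-m}(y^+)$ that avoid $E$ at times $0,\dots,m-1$. Sorting the other points by their last visit to $E$ gives
$$\beta^{-m}|f^{-m}(y)|=L^m1(y^+)-\sum_{(e,j)}\beta^{-j}L^{m-j}1(e).$$
The sum is over $e\in E$ and $1\le j\le m$ such that $f^j(e)=y^+$ and $f(e),\dots,f^{j-1}(e)\notin E$. By~\eqref{eq:spec}, this sequence is tame, uniformly in $y$. Since $W_{m+1}-W_m$ is the sum of $|f^{-m}(y)|$ over the interior partition points $y$, the sequence $\beta^{-m}W_m$ is tame too.

Define $\Delta(p,m)$ by
$$\beta^{-p-m}\sum_{y\in\Per_p}|f^{-m}(y)|=q_p\Gamma_m+\Delta(p,m).$$
The sum on the left equals $\sum_u|\Per_p\cap J_u|$, over admissible words of length $m$. Hence $\Delta(p,m)=O(\theta^{p/2})$ by Lemma~\ref{lem:per}. By the first paragraph and~\eqref{eq:um}, we also have $\Delta(p,m)=\bar\Delta(p,m)+O(\theta^m)$ uniformly in $p$, with $\bar\Delta$ being $q$-periodic in $m$. Letting $m\to\infty$ shows that $\bar\Delta(p,m)=O(\theta^{p/2})$. Splitting the sum at $p=n/2$, we get
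$$\sum_{p=1}^{n-1}\Delta(p,n-1-p)=\sum_{p\ge1}\bar\Delta(p,n-1-p)+O(\theta^{n/4}),$$
and the series is $q$-periodic in $n$. By~\eqref{eq:um}, $\sum_{p<n}q_p\Gamma_{n-1-p}$ is $\gamma_nn$ plus a tame sequence. Substituting in~\eqref{eq:exact} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Let $P$ be the support of an ergodic invariant density. It is a finite union of intervals, and $f(P)\subseteq P$. An interval of $P$ expands until it contains a discontinuity, so $P$ contains neighborhoods of both $0$ and $1$. Distinct ergodic measures are mutually singular, so $\mu$ is unique. We also see that the first and last branches have positive measure.

Every interval $V\subset(0,1)$ of length $1/\beta$ has positive measure as well. Indeed, almost every point has at most $\lceil\beta\rceil$ preimages, one of them in $V$. If $\mu(V)=0$, we would get the contradiction
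$$\beta|P|=\int_P|f^{-1}(y)\cap P|\,dy\le(\lceil\beta\rceil-1)|P|.$$
By compactness these measures are bounded below. So there is a finite set $\mathcal U$ of words $u$ with $\mu([u])>0$ such that each interval of length $1/\beta$, and each of the two extreme branches, contains some $[u]$ with $u\in\mathcal U$.

Suppose that $\pi$ is realized with an itinerary $w$ having every $u\in\mathcal U$ as a factor. Neighboring points among $x_1,\dots,x_{n-1}$ are then less than $1/\beta$ apart. Their letters differ by at most $1$. When they do differ, the images are in the opposite order to the one that a single branch would give, so the letters must differ in every word compatible with $\pi$. Since $w$ uses both the smallest and the largest label, it is the only itinerary of $\pi$.

It remains to bound the number $a_m$ of admissible words of length $m$ that avoid a given $u\in\mathcal U$. The set $H$ of points whose orbit never enters $[u]$ has $\mu(H)=0$ by ergodicity. As $H\subseteq f^{-m}(H)$, we have $|H|\le\int_HL^m1=O(\theta^m)$, so $|H|=0$. Lemma~\ref{lem:suffix} gives $a_m=o(\beta^m)$. Since $a_{m+m'}\le a_ma_{m'}$, it follows that $a_m=O(\beta_1^m)$ for some $\beta_1<\beta$. Taking $\beta_1$ to work for all $u\in\mathcal U$, we obtain
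$$0\le I_n(f)-|\Al_n(f)|=O(n\beta_1^n),$$
and Proposition~\ref{prop:In} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:beta}
Let $\beta>1$, $\tau_0=1$ and $\tau_{j+1}=\{\beta\tau_j\}$. There are constants $\gamma'$ and $\theta_1<1$ such that
$$|\{\pi\in\S_n:B(\pi)<\beta\}|=\beta^{n-1}\big(\gamma n+\gamma'+O(\theta_1^n)\big),\qquad
\gamma=\frac{\sum_{i,j\ge0}\beta^{-i-j}\min(\tau_i,\tau_j)}{\big(\sum_{j\ge0}\beta^{-j}\tau_j\big)^2}.$$
\end{corollary}

\begin{proof}
Under $\{\beta x\}$ every interval eventually covers $(0,1)$, so $q=1$. By~\cite{P60}, $h$ is proportional to $\sum_j\beta^{-j}1_{(0,\tau_j)}$.
\end{proof}

The map $\{-\beta x\}$ is exact for every $\beta>1$~\cite{LS}, so $q=1$ there too. Theorem~\ref{th:count} thus gives, for all real $\beta$, the finer asymptotics that Charlier and Steiner~\cite{CS} asked for at integer values.

\section{Transitive piecewise monotone maps}\label{sec:trans}

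A map is \emph{transitive} if, for any two open intervals $U$ and $V$, the set $f^m(U)$ meets $V$ for some $m\ge1$. It is \emph{mixing} if this holds for all large $m$. A transitive piecewise monotone map of entropy $\log\beta>0$ is conjugate, by an increasing homeomorphism, to a map of constant slope $\beta$~\cite{P66,AM}. Such a conjugacy preserves patterns, so we assume that $f$ has constant slope.

By transitivity, every ergodic invariant density has full support. Hence $\mu$ is unique and $\inf h>0$. If $f$ is mixing then $q=1$. The orbits that meet a partition point within $n$ steps number $O(\beta^n)$, which will be negligible. So the values of $f$ at partition points are irrelevant. We may also assume that each interior partition point is either a discontinuity or a \emph{fold}, that is, a point where $f$ is continuous and the slope changes sign. Let $s$ be the number of folds.

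Folds cause a typical pattern to have several itineraries, because the orbit point closest to a fold can usually be reflected across it. The reflection is impossible when that point comes from an earlier passage next to a partition point. We now define a constant that accounts for this.

Choose $R\ge1$ such that every point of $E$ that returns to $E$ does so within $R$ steps. Let $\Xi$ be the finite set of one-sided points whose orbit enters $E$ for the first time after exactly $R$ steps. By the choice of $R$,
\begin{equation}\label{eq:Xi}
f^i(\Xi)\cap\Xi=\emptyset\qquad\text{for all }i\ge1.
\end{equation}
For $\xi\in\Xi$ and a fold $c$, let $j(\xi,c)\in[R,\infty]$ be the least $j$ with $f^j(\xi)\in\{c^+,c^-\}$. It is finite for some $\xi$. Indeed, $c^+$ has infinitely many iterated preimages by~\eqref{eq:spec}, and some of them take more than $R$ steps to enter $E$.

Given positive numbers $D=(D_\xi)_{\xi\in\Xi}$, call the fold $c$ \emph{free} if $\min_\xi\beta^{j(\xi,c)}D_\xi$ is attained with $j(\xi,c)=R$. Let $\nu(D)$ be the number of free folds, and define
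$$\kappa=\mathbb E\,2^{-\nu(D)},$$
where the $D_\xi$ are independent exponential random variables with rates $h(\xi)$. Clearly $2^{-s}\le\kappa\le1$. If no fold lies on a one-sided forward orbit of a different partition point, then all folds are free and $\kappa=2^{-s}$.

\begin{theorem}\label{th:trans}
Let $f$ be a transitive piecewise monotone map of entropy $\log\beta>0$. With $\kappa$ as above and $\gamma_n$ as in~\eqref{eq:gamma},
$$|\Al_n(f)|\sim\kappa\,\gamma_n\,n\,\beta^{n-1}.$$
If $f$ is mixing, then $\gamma_n=\int h^2$ for all $n$.
\end{theorem}

In the proof, $x$ is chosen uniformly in $(0,1)$ and $g=\lceil\log^2n\rceil$. By~\eqref{eq:spec}, the densities of the $x_i$ are uniformly bounded. For $\xi=y^\pm\in\Xi$, let $D_\xi(x)$ be $n$ times the distance from $y$ to the nearest of $x_1,\dots,x_n$ on that side of $y$. Put $\nu(x)=\nu(D(x))$, with $\nu(x)=0$ if one of these distances is infinite.

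The first lemma is an extreme value law of a familiar kind (compare~\cite{Col}). We include a proof because we need a weight at the end of the orbit.

\begin{lemma}\label{lem:evl}
Fix $j\ge0$, a bounded measurable function $\chi\ge0$, and numbers $d_\xi>0$. Let $\omega=\sum_\xi h(\xi)d_\xi$. Then
$$\int_{\{D_\xi\ge d_\xi\ \forall\xi\}}\chi(x_{n-j})\,dx=e^{-\omega}\int\chi(x_{n-j})\,dx+o(1).$$
Consequently, $\int2^{-\nu(x)}\chi(x_{n-j})\,dx=\kappa\int\chi(x_{n-j})\,dx+o(1)$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the one-sided neighborhoods of the points $\xi$, of lengths $d_\xi/n$. The event in question is that the orbit avoids $U$, and $n\mu(U)\to\omega$. Put $F=f^q$ and $V=\bigcup_{0\le i<q}f^{-i}(U)$. Fix $l$, and consider the $F$-invariant measure $d\mu_l=h_l\,dx$.

By~\eqref{eq:Xi}, $\mu_l(V)=q\mu(U)$ for large $n$, and the least $i\ge1$ with $V\cap F^{-i}(V)\ne\emptyset$ tends to infinity. Since $\|h_l1_V\|=O(1)$, equation~\eqref{eq:spec} gives, for bounded $\Theta$,
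$$\int_V\Theta\circ F^i\,d\mu_l=\mu_l(V)\int\Theta\,d\mu_l+O\Big(\theta^i\int|\Theta|\,dx\Big).$$
Taking $\Theta=1_V$, we find that $\sum_{i=1}^g\mu_l(V\cap F^{-i}(V))=o(1/n)$.

Write $n-1-j=qm_0+b$ with $0\le b<q$, and set
$$\Theta_m=(\chi\circ f^{qm+b})\prod_{0\le i<m}(1-1_V\circ F^i),\qquad a_m=\int\Theta_m\,d\mu_l.$$
Then $a_m-a_{m+1}=\int_V\Theta_m\circ F\,d\mu_l=O(1/n)$. Uniformly for $m\ge g$, the two estimates above give
$$a_m-a_{m+1}=\int_V\Theta_{m-g}\circ F^{g+1}\,d\mu_l+o(1/n)=q\mu(U)a_m+o(1/n).$$
Hence $a_{m_0-g}=e^{-\omega}a_0+o(1)$. Up to $O(g/n)$, the integral in the statement equals
$$\int\Theta_{m_0-g}\circ F^g\,dx=\sum_l|Z_l|\int\Theta_{m_0-g}\,d\mu_l+o(1)=e^{-\omega}\sum_l|Z_l|\int\Theta_0\,d\mu_l+o(1).$$
The last sum is $\int\chi(x_{n-j})\,dx+o(1)$ by~\eqref{eq:spec}. The second assertion follows by weak convergence along each residue class of $n$ modulo $q$, since $\nu$ is locally constant outside a null set.
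\end{proof}

Two orbits with the same itinerary satisfy $|x_i-x'_i|\le\beta^{i-n}$. By the ergodic theorem, we can therefore choose $\epsilon_n\to0$ so that, with probability tending to $1$, the itinerary $w$ of $x$ is \emph{typical} in the following sense: for every orbit with itinerary $w$ and every interval $V$, the proportion of its $n$ points lying in $V$ is within $\epsilon_n$ of $\mu(V)$.

For small $\delta>0$, call $x$ \emph{$\delta$-good} if
\begin{enumerate}
\item[(a)] its itinerary $w$ is typical;
\item[(b)] $\delta\le D_\xi\le1/\delta$ for all $\xi$, and $\log_\beta(D_\xi/D_{\xi'})$ is at distance at least $\delta$ from $\Z$ for $\xi\ne\xi'$;
\item[(c)] all $x_i$ are at distance at least $\delta/n$ from the partition points, and those with $i\le g$ or $i\ge n-g$ are at distance at least $n^{-1/2}$ from the partition points and from $\Xi$;
\item[(d)] no suffix of $w$ of length at least $g$ differs in at most $s$ letters from an admissible word that is a proper power.
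\end{enumerate}
There are $O(\beta^{l/2})$ admissible proper powers of length $l$, so (d) fails with probability $O(\sum_{l\ge g}l^s\beta^{-l/2})=o(1)$. Condition (c) fails with probability $O(\delta)+o(1)$, and (b) is controlled by Lemma~\ref{lem:evl}. Thus the upper limit in $n$ of the probability that $x$ is not $\delta$-good tends to $0$ with $\delta$.

Let $m(\pi)$ be the number of itineraries with which $\pi$ is realized, and let $m^*(\pi)$ be the number of typical ones.

\begin{lemma}\label{lem:mult}
Fix $\delta$. Uniformly over $\delta$-good points $x$, the itinerary $w$ of $x$ belongs to $n\mu(J_w)+o(n)$ patterns. All but $o(n)$ of these satisfy
$$m^*(\pi)\le2^{\nu(x)}\le m(\pi).$$
\end{lemma}

\begin{proof}
\emph{Step 1: counting the patterns.} Suppose that $p_i=p_{i'}\in J_w$ with $i<i'$. The orbit ending at this point is periodic from time $i$, with least period dividing $n-i$ and $n-i'$. So $w_i\dots w_{n-1}$ is a proper power. By (d), the points $p_i\in J_w$ with $i\le n-g$ are therefore distinct. Also
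\begin{equation}\label{eq:px}
|p_i-x_i|\le1/(\beta^{n-i}-1).
\end{equation}
By (a), each interval $V\subseteq J_w$ contains $n\mu(V)+o(n)$ distinct points $p_i$. The first assertion follows from Lemma~\ref{lem:cells}.

Fix $\epsilon>0$. All but $O(\epsilon n)+o(n)$ of the patterns correspond, as in Lemma~\ref{lem:cells}(ii), to an interval $(p_k,p_r)$ that has $k,r\le n-g$ and lies at distance at least $\epsilon$ from the endpoints of $J_w$. It suffices to prove the inequalities for such a pattern $\pi$ and large $n$. Implied constants may now depend on $\delta$ and $\epsilon$.

Let $\tilde x$ be an orbit with pattern $\pi$ and itinerary $w$. For $i\le n-g$ we have $\tilde x_i=x_i+o(1/n)$. For $n-g\le i<n$, the distance from $x_i(y)$ to a partition point is a positive affine function of $y\in J_w$, so by (c) it is at least $\epsilon n^{-1/2}$ at $y=\tilde x_n$. For each fold $c$, let $i(c)$ be the index $i<n$ minimizing $|\tilde x_i-c|$.

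\medskip
\emph{Step 2: the past of the closest visit.} Suppose that $|x_i-c|=O(1/n)$, so that $g<i<n-g$. For each fixed $j$ and large $n$, the point $x_{i-j}$ lies at distance $\beta^{-j}|x_i-c|$ from a one-sided point $\eta_j$, on the corresponding side. Here $\eta_0\in\{c^+,c^-\}$ and $f(\eta_j)=\eta_{j-1}$. By (c), $\eta_j\in E$ is possible only for $j$ below a constant. Going $R$ steps beyond the largest such index, we find a bounded $j$ with $\xi=\eta_j\in\Xi$, and
$$n|x_i-c|\ge\beta^jD_\xi\ge\beta^{j(\xi,c)}D_\xi.$$
Conversely, by (b) and (c), each finite number $\beta^{j(\xi,c)}D_\xi$ equals $n|x_i-c|$ for some $i<n-g$.

For $i=i(c)$, the number $n|x_i-c|$ is thus within $o(1)$ of $\min_\xi\beta^{j(\xi,c)}D_\xi$. By (b), its point $\xi$ is the minimizer and $j=j(\xi,c)$. If $c$ is not free, then $\eta_{j-R}\in E$ with $j-R\ge1$. If $c$ is free, then $\eta_R\in\Xi$, and by the choice of $R$ none of $\eta_1,\eta_2,\dots$ lies in $E$.

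\medskip
\emph{Step 3: $m^*(\pi)\le2^{\nu(x)}$.} Let $x'$ be an orbit with pattern $\pi$ and typical itinerary $w'$. Both $\mu((0,\tilde x_i])$ and $\mu((0,x'_i])$ are within $\epsilon_n$ of $\pi(i)/n$. Since $\inf h>0$, we get $\max_i|\tilde x_i-x'_i|=o(1)$.

Suppose that $w_i\ne w'_i$. Then $\tilde x_i$ and $x'_i$ are on opposite sides of a partition point $c$. Their images are close, so $c$ is a fold. We claim that $i$ equals $i_0=i(c)$. Near $c$, the value $f(y)$ is a strictly monotone function of $|y-c|$. So the order of $\pi(i_0+1)$ and $\pi(i+1)$ decides, in both orbits, which of the two points is closer to $c$. If $i\ne i_0$, it is the point with index $i_0$, and then
$$\tilde x_i>c\iff\pi(i)>\pi(i_0)\iff x'_i>c,$$
a contradiction.

Next suppose that $c$ is not free, and take a bounded $j\ge1$ with $\eta_j\in E$. The point $x'_{i-j}$ is within $o(1)$ of that partition point. Either it lies on the side $\eta_j$, or the partition point is a fold, whose two sides have the same image. In both cases $x'_i$ lies on the side $f^j(\eta_j)=\eta_0$ of $c$, again a contradiction. So $w'$ can differ from $w$ only at the positions $i(c)$ with $c$ free, and in only one way at each.

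\medskip
\emph{Step 4: $m(\pi)\ge2^{\nu(x)}$.} Choose any set of free folds. For each chosen $c$, change the letter $w_{i(c)}$ to the label of the other branch adjacent to $c$. We show that the resulting word $w'$ is an itinerary of $\pi$.

Reflecting each chosen $\tilde x_{i(c)}$ across $c$ changes neither its image nor the relative order of $\tilde x_1,\dots,\tilde x_{n-1}$. Hence $w'$ is compatible with $\pi$.

Next we show that $J_w\subseteq J_{w'}$. By Step 2 and~\eqref{eq:Xi}, the distance between any two changed positions tends to infinity with $n$. Let $y\in J_w$, and let $x'_i(y)$ be defined from $w'$ as in Section~\ref{sec:words}. After the last changed position, $x'_i(y)=x_i(y)$. Going backward, their distance is divided by $\beta$ at each unchanged position. The two inverse branches at a fold $c$ add up to $2c$, so at a changed position $i=i(c)$ we get inductively
$$x'_i(y)=2c-x_i+o(1/n).$$
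By (c), this point lies in branch $w'_i$.

If $i$ is unchanged and the next changed position is $i+j$, then $|x'_i(y)-x_i|=O(\beta^{-j}/n)+o(1/n)$. For $j$ above a suitable constant, this is less than $\delta/n$. For the remaining $j$, the point $x_i$ is within $O(1/n)$ of $\eta_j\notin E$, which belongs to a fixed finite set; so its distance to the partition points is bounded below. In both cases $x'_i(y)$ lies in the same branch as $x_i$. Thus $y\in J_{w'}$.

Let $p'_k,p'_r$ be the fixed points attached to $w'$. By~\eqref{eq:px}, applied to both words, they are within $o(1)$ of $p_k,p_r$. So they lie in $J_w\subseteq J_{w'}$. They are distinct by (d) and the argument of Step 1. Lemma~\ref{lem:cells}(ii) now shows that $p'_k<p'_r$ and that $\pi$ is realized with itinerary $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trans}]
Summing over pairs such that $\pi$ is realized with itinerary $w$, we have
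\begin{equation}\label{eq:sand}
\sum_{(\pi,w),\ w\text{ typical}}\frac1{m^*(\pi)}\ \le\ |\Al_n(f)|\ =\ \sum_{(\pi,w)}\frac1{m(\pi)}.
\end{equation}
Each of these sums has the form
$$\sum_w\Phi(w)=\beta^{n-1}\int\frac{\Phi(w(x))}{|J_{w(x)}|}\,dx,$$
where $0\le\Phi\le n$ and $w(x)$ is the itinerary of $x$.

Fix $j$, and let $\chi$ take the value $\mu(J_u)/|J_u|\le\sup h$ on $[u]$, for each admissible $u$ of length $j$. The words excluded in Lemma~\ref{lem:suffix} contribute $O(n\beta^{n-j})$, and their cylinders have total length $O(\beta^{-j})$. On the other cylinders, $|J_w|$ is bounded below in terms of $j$, and $\mu(J_w)/|J_w|=\chi(x_{n-j})$.

At $\delta$-good points, Lemma~\ref{lem:mult} bounds $\Phi(w)$ by $n2^{-\nu(x)}\mu(J_w)+o(n)$, from below for the left sum in~\eqref{eq:sand} and from above for the right one. Letting $n\to\infty$ and then $\delta\to0$, we conclude that
$$\frac{|\Al_n(f)|}{n\beta^{n-1}}=\int2^{-\nu(x)}\chi(x_{n-j})\,dx+O(\beta^{-j})+o(1).$$
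By Lemma~\ref{lem:evl}, the integral is $\kappa\int\chi(x_{n-j})\,dx+o(1)$. By Lemma~\ref{lem:suffix} and~\eqref{eq:um},
$$\int\chi(x_{n-j})\,dx=\Gamma_{n-1}+O(\beta^{-j})=\gamma_n+O(\beta^{-j})+o(1).$$
Since $j$ is arbitrary, the theorem follows.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Let $\pi=15243$, with all signs positive. Then $\zeta(\pi)=0312$, and the anchored matrix is
$$A(t)=\begin{pmatrix}1&1&1&1\\1&1&1&0\\1&1&t&1\\1&1&1-t&1\end{pmatrix}.$$
The minimum is $B(\pi)=\rho(A(0))\approx3.4909$, in agreement with~\cite{E11}. Deleting the first row and column gives the floating matrix. Its characteristic polynomial is $\beta^3-2\beta^2-\beta+1$ at $t=0$ and $\beta^3-3\beta^2+2\beta-1$ at $t=1$. So $\pi$ is realized by some map $\{\beta x+\alpha\}$ of slope $\beta$ exactly when $\beta>B^*(\pi)\approx2.2470$.

\item Let $\pi=2341$ and $\sigma_0\sigma_1={+}{-}$. The compatible words on $\{0,1\}$ are $001$ and $011$. Both are valid in the anchored problem, with
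$$A(t)=\begin{pmatrix}1&1&0\\0&0&1\\1-t&1&1\end{pmatrix}.$$
Words with a larger letter need $\beta>2$. Hence $B_\sigma(\pi)=\rho(A(1))=(1+\sqrt5)/2$.

\item For $\{\beta x\}$ with $\beta=(1+\sqrt5)/2$, Corollary~\ref{cor:exact} gives $2,3,8,17$ allowed patterns of lengths $2,3,4,5$, matching the tables in~\cite{E11}. The constant in Corollary~\ref{cor:beta} is $\gamma=(3+\sqrt5)/5$.

\item A signed shift with $N$ branches is mixing and has $h=1$. Its folds are the $s$ sign changes of its signature, and all one-sided partition points are mapped to $0^+$ or $1^-$. So $\kappa=2^{-s}$, and the number of allowed patterns is asymptotic to $2^{-s}nN^{n-1}$. For the tent map, and for the conjugate logistic map $4x(1-x)$, this is $n2^{n-2}$.

\item Let $f(x)=\{\sqrt2\,x+\alpha\}$ with $\alpha=1-1/\sqrt2$. This map is transitive, and it exchanges $Z_0=(\alpha,1-\alpha)$ with its complement $Z_1$. The densities $h_j$ are uniform on $Z_j$, and $|Z_1|=\sqrt2\,|Z_0|$. Hence $\gamma_n=1$ for odd $n$ and $\gamma_n=3/(2\sqrt2)$ for even $n$. The periodic coefficient in Theorems~\ref{th:count} and~\ref{th:trans} therefore cannot be replaced by a constant.
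\end{enumerate}

Two problems remain open. We have no exact formula like~\eqref{eq:exact} for the number of allowed patterns of $\{\beta x\}$ when $\beta>2$ is not an integer. Also, apart from the maps $\{\pm\beta x+\alpha\}$, our asymptotic formulas for allowed patterns do not cover maps that are not transitive.

\end{document}
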